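# Optimal Convergence Rates for Robust Sample Average Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract** Robust sample average approximation (Robust SAA) optimizes against every distribution that passes a goodness-of-fit test. Bertsimas, Gupta and Kallus characterized the tests for which it converges. We determine how fast it can converge. Suppose the cost is a Lipschitz maximum of $K\le\infty$ affine functions of a random vector in dimension $d\ge5$ with a bounded moment of order $q>2$. Then the best possible error from $N$ samples has order $\min\{K,N\}^{1/2-2/d}N^{-1/2}$, whatever the dimension of the decision. One uniformly consistent test attains this rate for all $K$ at once, and no data-driven method does better in the worst case. We also find the optimal rate for all other $d$ and $q>1$, up to logarithms in boundary cases. The main tool is a new entropy bound for polytopes with $K$ vertices. Finally, we disprove the conjecture that the linear-convex ordering test is uniformly consistent on unbounded supports.

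## 1 Introduction

We consider the stochastic program

$$z_{\rm stoch}=\min_{x\in X}\mathbb E_F[c(x;\xi)],\tag{1}$$

where the distribution $F$ of $\xi\in\mathbb R^d$ is known only through an IID sample $\xi^1,\dots,\xi^N$. Bertsimas, Gupta and Kallus [6] collect in a region $\mathcal F_N$ all distributions that pass a goodness-of-fit (GoF) test, and solve

$$\bar z=\min_{x\in X}\mathcal C(x;\mathcal F_N),\qquad \mathcal C(x;\mathcal F_N)=\sup_{F_0\in\mathcal F_N}\mathbb E_{F_0}[c(x;\xi)].\tag{2}$$

They call this method Robust SAA. Two properties of the test govern its behavior.

**Significance:** The region contains $F$ with probability at least $1-\alpha$. On this one event, $\bar z$ bounds the true cost of the solution for every cost function, even one chosen after seeing the data.

**Uniform Consistency:** Almost surely, any sequence of distributions that eventually passes the test converges weakly to $F$.

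The main theorem of [6], their Theorem 2, says that uniform consistency holds exactly when the objective, value and solutions of (2) converge for all suitably regular problems. It gives no rate, so it cannot rank two convergent tests or identify a best one. It also left open whether their multivariate test, based on the linear-convex ordering (LCX), converges on unbounded supports. They conjectured that it does.

We answer these questions for costs that are convex and Lipschitz in $\xi$. Such costs include newsvendor costs, portfolio CVaR, and two-stage linear programs with complete fixed recourse and random right-hand sides. If the cost has $K$ affine pieces and $F$ has a bounded $q$th moment, the optimal rate is

$$r_{N,K}=N^{-\theta}\min\{K,N\}^{(\theta-2/d)_+},\qquad\theta=\min\{1/2,\,1-1/q\}.\tag{3}$$

Our contributions are as follows:

1. We give a finite-sample form of the characterization in [6]: the worst errors in objective, value and decision all equal one radius of the region (Proposition 1).
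2. We construct one uniformly consistent test, independent of the cost and of $K$, that attains (3). We prove that no test and no other data-driven method improves on this rate. This is our main result (Theorem 3). The bounds match in $N$ and $K$ unless $q=2$ or $\theta=2/d$, where a gap of at most $O(\log^2N)$ remains.
3. We bound the entropy of polytopes with $K$ vertices (Theorem 1). For each $d\ge5$, this also closes the gap between the minimax bounds of Bartlett, Linder and Lugosi [5] for vector quantization.
4. We disprove the LCX conjecture and identify exactly the convex piecewise-affine costs for which the LCX bound converges (Theorem 5).

Section 2 defines the tests and Section 3 establishes their significance. Section 4 treats convergence, Section 5 treats computation, and Section 6 concludes. Apart from two short arguments, proofs are deferred to the appendix.

### 1.1 Literature review

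Since [6], the standard multivariate region has been the Wasserstein ball of Mohajerin Esfahani and Kuhn [15]. To contain $F$, it generally needs a radius of order $N^{-1/d}$ [11]. The works [9, 12, 14] recover $N^{-1/2}$ by giving up coverage of $F$ and calibrating to a given family of costs. Sliced Wasserstein distances achieve that rate for costs depending on one projection of $\xi$ [16].

Closest in construction is the work of Fang, Cheng, Hanasusanto and Wang [10]. They compare distributions through the costs $c(x;\cdot)$, $x\in X$, of one problem. Their region depends on that problem, and its radius grows with the decision dimension $d_x$. It can be smaller than ours when $d_x$ is small and $K$ is large. Theorem 3(b) shows that a region serving all problems cannot share this advantage.

Comparing distributions through convex functions is not new. Domingo-Enrich, Schiff and Mroueh [8] obtain the rate $N^{-2/d}$ on bounded domains from Bronshtein's entropy bound [7]. This is our upper bound for $K=\infty$ and bounded support. For finite $K$, counting parameters gives $\sqrt{K/N}$ up to logarithms. For quantization, see [1] for a dimension-free bound of this kind and [5] for the bound $K^{1/2-1/d}\sqrt{\log N/N}$. In fixed dimension, (3) improves on each of these by a power of $K$ or of $N/K$. We know of no earlier upper bound with the exponent $1/2-2/d$.

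Our proofs borrow three ideas. We count Macbeath regions by separating large ones from small ones and passing to the polar, following Arya, da Fonseca, Mount and their coauthor [2, 3]. We treat tails by dyadic shells, as in [11]. Our lower bounds use Assouad's method on separated points, as in [5].

Table 1: Worst-case error on $K$-piece problems for fixed $d\ge5$ and $q>2$.

| Region | Independent of the cost | Error |
|---|---|---|
| LCX [6], $\Xi=\mathbb R^d$ | Yes | does not vanish for $K\ge3$ (Theorem 5) |
| Wasserstein ball containing $F$ [15] | Yes | $N^{-1/d}$ |
| Convex test functions [8], bounded support | Yes | $N^{-2/d}$ |
| Targeted metric [10], sub-Gaussian costs | No | $\sqrt{d_x\log N/N}$ |
| This paper | Yes | $\min\{K,N\}^{1/2-2/d}N^{-1/2}$, optimal |

### 1.2 Setup

Norms are Euclidean unless marked otherwise, and $\hat F_N$ is the empirical distribution. Regions consist of distributions on $\mathbb R^d$ with finite mean. For $q>1$ and $\sigma>0$, let

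$$\mathcal M_q(\sigma)=\{F:\mathbb E_F\|\xi\|^q\le\sigma^q\}.$$

Significance is required over this class, with $q$ and $\sigma$ known. Some such restriction is necessary for finite bounds on unbounded costs [4], and [6, Theorem 16] uses one too.

Call $(d,q)$ *regular* if $q\ne2$ and $\theta\ne2/d$. Put $\lambda_N=1$ in the regular case and $\lambda_N=(\log_22N)^2$ otherwise.

For finite $K$, let $\mathcal H_K$ consist of the functions $\max_{k\le K}(a_k^T\xi+b_k)$ with $\|a_k\|\le1$ and $b_k\in\mathbb R$. Let $\mathcal H_\infty$ consist of all convex $1$-Lipschitz functions.

**Definition 1** Let $\mathcal H$ be a class of $1$-Lipschitz functions. An *$\mathcal H$-problem* is an instance of (1) with $X$ compact, $c$ continuous in $x$, and $c(x;\cdot)\in\mathcal H$ for all $x$. A *$K$-piece problem* is an $\mathcal H_K$-problem.

Other Lipschitz constants are handled by scaling. For nonempty regions the minimum in (2) is attained, because $\mathcal C$ is a supremum of continuous functions of $x$.

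## 2 Goodness-of-fit testing with convex pieces

Define

$$\Delta_K(G,G')=\sup_{h\in\mathcal H_K}\big|\mathbb E_G[h]-\mathbb E_{G'}[h]\big|.$$

The *$K$-piece test* has the confidence region

$$\mathcal F^\alpha_{N,K}=\{F_0:\Delta_K(F_0,\hat F_N)\le Q_{N,K}(\alpha)\},\qquad Q_{N,K}(\alpha)=\sigma\big(C_qd^7\lambda_Nr_{N,K}+4\alpha^{\theta-1}N^{-\theta}\big),\tag{4}$$

where $C_q$ is the constant of Theorem 2 below.

The *adaptive test* needs no choice of $K$. If $\theta\le2/d$, its region is $\mathcal F^\alpha_{N,*}=\mathcal F^\alpha_{N,\infty}$. Otherwise, let $J=\max\{1,\lceil\log_2N\rceil\}$, let $K_j=2^j$ for $j<J$ and $K_J=\infty$, and set

$$\mathcal F^\alpha_{N,*}=\bigcap_{j=1}^J\mathcal F^{\alpha_j}_{N,K_j},\qquad\alpha_j=\frac{\alpha}{j(j+1)}.\tag{5}$$

## 3 Finite-sample performance guarantees

A function in $\mathcal H_K$ is the support function of a polytope in $\mathbb R^{d+1}$, evaluated at $(\xi,1)$. Let $\mathcal V_K$ be the set of polytopes in the unit ball of $\mathbb R^{d+1}$ with at most $K$ vertices. Let $\mathcal N(\epsilon,\mathcal V_K)$ be its covering number in Hausdorff distance.

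**Theorem 1** *There is an absolute constant $C_0\ge1$ with the following property. Put $A=C_0d^6$ and $\delta_K=AK^{-2/d}$. For finite $K$ and $0<\epsilon\le1$,*

$$\log\mathcal N(\epsilon,\mathcal V_K)\le\begin{cases}(A/\epsilon)^{d/2}&\text{always},\\ C_0\,dK\log(2d\,\delta_K/\epsilon)&\text{if }\epsilon\le\delta_K.\end{cases}$$

The first line is Bronshtein's bound with an explicit constant. The new part is the second, in which $\delta_K/\epsilon$ replaces the usual $1/\epsilon$. Once a polytope is known to accuracy $\delta_K$, each vertex costs a number of bits that does not grow with $K$. This is what removes logarithms from the next result.

**Theorem 2** *There is a constant $C_q$, depending only on $q$, such that for all $d,N\ge1$, $1\le K\le\infty$ and $F\in\mathcal M_q(\sigma)$,*

$$\mathbb E\,\Delta_K(F,\hat F_N)\le C_qd^7\lambda_N\,\sigma\,r_{N,K}.$$

*Moreover, the tests (4) and (5) have significance $\alpha$ over $\mathcal M_q(\sigma)$.*

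**Corollary 1** *Let $d\ge5$ and let $F$ be supported on the unit ball. An empirical minimizer of the distortion $\min_{k\le K}\|\xi-x_k\|^2$ has expected excess distortion at most $Cd^7K^{1/2-2/d}N^{-1/2}$, with $C$ absolute.*

*Proof* The centers may be taken in the unit ball. The distortion equals $\|\xi\|^2-2\max_k(x_k^T\xi-\|x_k\|^2/2)$, so the excess is at most $4\Delta_K(F,\hat F_N)$. Apply Theorem 2 with $q=3$. □

For fixed $d$, this matches the minimax lower bound of order $\sqrt{K^{1-4/d}/N}$ in [5], which holds when $K\ge3$ and $N/K$ exceeds a constant.

## 4 Convergence

For a solution $\bar x$ of (2), we measure the three kinds of convergence studied in [6] by

$$e_{\rm obj}=\sup_{x\in X}\big|\mathcal C(x;\mathcal F_N)-\mathbb E_F[c(x;\xi)]\big|,\qquad e_{\rm val}=|\bar z-z_{\rm stoch}|,\qquad e_{\rm dec}=\mathbb E_F[c(\bar x;\xi)]-z_{\rm stoch}.$$

### 4.1 A finite-sample characterization

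**Definition 2** The *$\mathcal H$-radius* of $\mathcal F_N$ is $\rho_{\mathcal H}=\sup_{F_0\in\mathcal F_N}\sup_{h\in\mathcal H}(\mathbb E_{F_0}[h]-\mathbb E_F[h])$.

**Proposition 1** *Let $\mathcal H$ be closed under $h\mapsto xh+t$ for $x\in[0,1]$ and $t\in\mathbb R$. If $F\in\mathcal F_N$, every $\mathcal H$-problem satisfies*

$$0\le e_{\rm dec}\le e_{\rm val}\le e_{\rm obj}\le\rho_{\mathcal H}.$$

*The supremum of each error over $\mathcal H$-problems equals $\rho_{\mathcal H}$.*

*Proof* Let $x^*$ solve (1). Since $F\in\mathcal F_N$,

$$z_{\rm stoch}\le\mathbb E_F[c(\bar x;\xi)]\le\bar z\le\mathcal C(x^*;\mathcal F_N)\le z_{\rm stoch}+e_{\rm obj},$$

and $e_{\rm obj}\le\rho_{\mathcal H}$. Conversely, let $0<t<\rho_{\mathcal H}$, choose $h$ with $\sup_{F_0\in\mathcal F_N}\mathbb E_{F_0}[h]>\mathbb E_F[h]+t$, and take

$$X=[0,1],\qquad c(x;\xi)=x\,h(\xi)+(1-x)(\mathbb E_F[h]+t).\tag{6}$$

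Robust SAA selects $\bar x=0$, whereas $x=1$ is optimal. Hence $e_{\rm dec}=e_{\rm val}=t$. □

When $\mathcal H$ consists of the $1$-Lipschitz functions of oscillation at most one, $\rho_{\mathcal H}$ is a radius in a metric for weak convergence. For nonempty regions, uniform consistency then says precisely that $\rho_{\mathcal H}\to0$ almost surely. The quantitative question is how small a valid test can make the radius.

### 4.2 Optimal rates

**Theorem 3** *Let $d,N\ge1$, $q>1$, $\sigma>0$ and $0<\alpha<1$.*

*(a) Let $F\in\mathcal M_q(\sigma)$. With probability at least $1-\alpha$, the region $\mathcal F^\alpha_{N,*}$ contains $F$ and, simultaneously for all $1\le K\le\infty$ and all $K$-piece problems,*

$$e_{\rm dec}\le e_{\rm val}\le e_{\rm obj}\le C_q'd^7\alpha^{\theta-1}\lambda_N\,\sigma\,r_{N,K}.$$

*Here $C_q'$ depends only on $q$. The same holds for $\mathcal F^\alpha_{N,K}$ and that one value of $K$.*

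*(b) Fix $K$ and any test of significance $\alpha$ over $\mathcal M_q(\sigma)$. There are $F\in\mathcal M_q(\sigma)$ and a $K$-piece problem with $X=[0,1]$ for which, with probability at least $2/5-\alpha$, all three errors are at least $10^{-4}\sigma r_{N,K}$.*

*(c) Fix $K$. There is a $K$-piece problem, convex in $x$, with the following property. For every data-driven decision $\hat x$, possibly randomized, some $F\in\mathcal M_q(\sigma)$ satisfies*

$$\mathbb P\big(\mathbb E_F[c(\hat x;\xi)]-z_{\rm stoch}\ge10^{-4}\sigma r_{N,K}\big)\ge2/5.$$

The hard problems may depend on $N$, but they are fixed before the data are drawn. Part (b) shows that a test pays the full rate even on a problem with one decision variable. Part (c) shows that, in the worst case over $K$-piece problems, tailoring a method to the cost does not improve the rate.

For regular $(d,q)$ with $q>2$, the adaptive region gives error $O(N^{-1/2})$ on every fixed problem with finitely many pieces. It does so while keeping the optimal rate for general convex costs. Our tests also converge without convexity or equicontinuity.

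**Theorem 4** *The adaptive test, and the $K$-piece test for $K\ge2$, are uniformly consistent on $\mathbb R^d$. Suppose further that $F$ has finite mean, $X$ is compact, $c$ is jointly continuous, and $|c(x;\xi)|\le M(1+\|\xi\|)$. Then, almost surely, all three errors tend to zero and every limit point of the solutions of (2) solves (1).*

### 4.3 Testing linear-convex ordering

Let $\Xi$ be a known closed set containing the support. The LCX test of [6] uses the statistic

$$L_N(F_0)=\sup_{\|a\|_1+|b|\le1}\big(\mathbb E_{F_0}[(a^T\xi-b)_+]-\mathbb E_{\hat F_N}[(a^T\xi-b)_+]\big).$$

Given thresholds $Q_N>0$ and $Q_N'\ge0$, its region $\mathcal F_N^{\rm LCX}$ consists of the distributions on $\Xi$ with

$$L_N(F_0)\le Q_N,\qquad\mathbb E_{F_0}\|\xi\|^2\ge\mathbb E_{\hat F_N}\|\xi\|^2-Q_N'.$$

The test is uniformly consistent for bounded $\Xi$ [6, Theorem 7]. The unbounded case is the conjecture in [6, Section 4.3.3].

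**Theorem 5** *(a) If $\Xi$ is convex and unbounded, the LCX test is not uniformly consistent. The defining property fails for every $F$ that is not a point mass.*

*(b) Let $\Xi=\mathbb R^d$, let $Q_N\to0$ almost surely, and let $h$ be a maximum of finitely many affine functions. Suppose that*

$$h(\xi)=a^T\xi+b+\sum_{i=1}^m\gamma_i|u_i^T\xi-b_i|\quad\text{for some }\gamma_i\ge0.\tag{7}$$

*Then $\sup_{F_0\in\mathcal F_N^{\rm LCX}}\mathbb E_{F_0}[h]\to\mathbb E_F[h]$ almost surely, for every $F$ with finite mean. If $h$ has no such representation, there are a compactly supported $F$ and $\epsilon>0$ such that, for every $N$, this supremum is at least $\mathbb E_F[h]+\epsilon$ whenever $F$ passes the test.*

That the second-moment constraint can be inactive was noticed in [6, Theorem 14]. That LCX is weaker than the convex order, and the dual fact about sums of convex ridge functions, are also known; see [13, 17]. Part (b) makes this duality exact for piecewise-affine costs and transfers it to Robust SAA.

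*Example 1 Makespan.* Let $h(\xi)=\max\{\xi_1,\xi_2,\xi_3\}$. Let $F$ put mass $1/6$ on each permutation of $(0,6,6)$ and mass $1/2$ on $(4,4,4)$. Let $G$ be uniform on the permutations of $(3,3,6)$. Popoviciu's inequality [18] states that, for convex $\phi$ on $\mathbb R$,

$$\tfrac13\sum_{i<j}\phi\big(\tfrac{t_i+t_j}2\big)\le\tfrac16\sum_{i=1}^3\phi(t_i)+\tfrac12\phi\big(\tfrac{t_1+t_2+t_3}3\big).$$

Hence $L_N(G)\le L_N(F)$. Yet $\mathbb E_G[h]=6$ and $\mathbb E_F[h]=5$. By Lemma 2 below, whenever $F$ passes the LCX test, Robust SAA prefers a sure cost of $5.5$ to $h$, however large $N$ is.

## 5 Tractability

The statistic $\Delta_K$ never has to be evaluated.

**Proposition 2** *If $c(x;\xi)=\max_{k\le K}(a_k(x)^T\xi+b_k(x))$, then*

$$\mathcal C(x;\mathcal F^\alpha_{N,K})=\frac1N\sum_{i=1}^Nc(x;\xi^i)+Q_{N,K}(\alpha)\max_{k\le K}\|a_k(x)\|.\tag{8}$$

For affine $a_k,b_k$ and polyhedral $X$, minimizing (8) is a second-order cone problem with $O(NK)$ constraints besides those of $X$. The LCX formulation in [6], which also allows concave pieces, grows as $2^K$.

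Formula (8) is the familiar one for a Wasserstein ball [15]. What changes is that the much smaller radius $Q_{N,K}(\alpha)$ now corresponds to a region containing $F$. For the adaptive test (5), use the threshold $Q_{N,K_j}(\alpha_j)$ with the least $K_j\ge K$. Then (8) bounds the objective from above, and its minimizer has the guarantee of Theorem 3(a) on the same event.

## 6 Conclusion

We replaced a qualitative criterion for the convergence of Robust SAA by optimal rates, attained by one test that does not depend on the cost. We also showed that the LCX test fails on unbounded convex supports.

Three limitations remain. The logarithmic gaps at $q=2$ and $\theta=2/d$ are open. Our rates concern convex Lipschitz costs and compact $X$, whereas the qualitative theorem of [6] covers more problems. Finally, we have not optimized the dependence on $d$ or $\alpha$, so (4) will be conservative in practice.

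## 7 Appendix

Below, $C$ denotes an absolute constant that may change between occurrences.

### 7.1 Proof of Theorem 1

Let $n=d+1$, and let $B$ be the unit ball of $\mathbb R^n$, with volume $\omega$. Write $h_P(u)=\max_{v\in P}v^Tu$. The Hausdorff distance between compact convex sets is $\max_{\|u\|=1}|h_P(u)-h_{P'}(u)|$. All such sets below are nonempty.

**Lemma 1** *Let $W\subseteq B$ be compact and convex, $0<\delta\le2$ and $0<\eta\le1/2$. There is $V\subseteq W$ with*

$$|V|\le(Cn^3/\eta)^n\,\delta^{-d/2}$$

*such that every compact convex $P$ with $P\subseteq W\subseteq P+\delta B$ is within distance $2\eta\delta$ of the convex hull of a subset of $V$. If $P$ has at most $K$ vertices, this subset can be chosen with at most $K$ points.*

*Proof* For $v\in W$, define

$$s_v(u)=h_W(u)-v^Tu,\qquad a_v(u)=s_v(u)+\delta,\qquad\|w\|_v=\max_{\|u\|=1}\frac{|w^Tu|}{a_v(u)}.$$

The function $s_v$ is nonnegative, convex and positively homogeneous. Let $M_v$ be the unit ball of the norm $\|\cdot\|_v$; then $v+M_v$ is a Macbeath region of $W+\delta B$. Since $a_v(u)-a_{v'}(u)=(v'-v)^Tu$, unit vectors $u$ satisfy

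$$|a_v(u)-a_{v'}(u)|\le\|v-v'\|_v\,a_v(u).\tag{9}$$

Let $\Lambda$ be the set of $v\in W$ with $s_v(u)\le\delta$ for some unit $u$. Call $v,v_0\in\Lambda$ *neighbors* if $\|v-v_0\|_v$ and $\|v-v_0\|_{v_0}$ are both at most $8n$. Call $v\in\Lambda$ *large* if $\operatorname{vol}M_v\ge\omega\delta^{(n+1)/2}$, and *small* otherwise. We first find $(Cn)^n\delta^{-d/2}$ points that include a neighbor of every point of $\Lambda$.

*Step 1: large points.* Let $y\in v+\frac12M_v$ with $v\in\Lambda$. Then $y^Tu\le h_W(u)+\delta/2$ for every unit $u$, so $y\in W':=W+\frac\delta2B\subseteq2B$. For a unit $u$ with $s_v(u)\le\delta$, we also have $y^Tu\ge h_W(u)-2\delta$. Some signed coordinate vector $e$ has $e^Tu\ge n^{-1/2}$, and therefore $y+3\sqrt n\,\delta e\notin W'$.

For fixed $e$, the points of $W'$ with this last property meet each line parallel to $e$ in length at most $3\sqrt n\,\delta$. The unit ball of $\mathbb R^{n-1}$ has volume at most $n\omega/2$. Summing over the $2n$ choices of $e$, all the sets $v+\frac12M_v$ lie in a set of volume at most $C^n\omega\delta$.

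Choose a maximal family of large points for which these sets are disjoint. By volume, it has at most $C^n\delta^{-d/2}$ members. For any large $v$, the set $v+\frac12M_v$ meets $v_0+\frac12M_{v_0}$ for some member $v_0$. On unit vectors this gives $|a_v-a_{v_0}|\le\frac12(a_v+a_{v_0})$, hence $|a_v-a_{v_0}|\le2\min\{a_v,a_{v_0}\}$. So $v$ and $v_0$ are neighbors.

*Step 2: small points.* The convex set $D_v=\{u\in B:s_v(u)\le\delta\}$ contains $\frac\delta2B$. By John's theorem, there are a point $z_v$ and a centered ellipsoid $E_v$ with

$$z_v+E_v\subseteq D_v\subseteq z_v+nE_v.$$

Since $0\in D_v$, we have $D_v\subseteq2nE_v$. For unit $u$, the vector $\delta u/a_v(u)$ lies in $D_v$. Consequently

$$\|w\|_v\le\frac{2n}\delta\max_{u\in E_v}w^Tu.\tag{10}$$

Thus $M_v$ contains $\frac{\delta}{2n}E_v^\circ$, where $E_v^\circ$ is the polar ellipsoid. Because $\operatorname{vol}E_v\cdot\operatorname{vol}E_v^\circ=\omega^2$, every small $v$ has $\operatorname{vol}E_v\ge\omega(2n)^{-n}\delta^{d/2}$.

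Choose a maximal family of small points for which the sets $z_v+\frac12E_v\subseteq B$ are disjoint. It has at most $(4n)^n\delta^{-d/2}$ members. For any small $v$, there are a member $v_0$ and a point $u_0$ common to $z_v+\frac12E_v$ and $z_{v_0}+\frac12E_{v_0}$. For $e\in\frac12E_v$, we have $u_0+e\in D_v$ and $u_0\in D_{v_0}$. Hence

$$(v_0-v)^T(u_0+e)\le s_v(u_0+e)\le\delta,\qquad(v_0-v)^Tu_0\ge-s_{v_0}(u_0)\ge-\delta.$$

Subtracting gives $(v_0-v)^Te\le2\delta$, so $\|v-v_0\|_v\le8n$ by (10). The same argument with $v$ and $v_0$ exchanged shows that they are neighbors.

*Step 3: refinement.* Assign each $v\in\Lambda$ to a neighbor $v_0$ in one of the two families. By (9), $a_{v_0}\le9n\,a_v$, so $\|\cdot\|_v\le9n\|\cdot\|_{v_0}$. The points assigned to $v_0$ lie in a $\|\cdot\|_{v_0}$-ball of radius $8n$. They therefore contain an $\eta/(9n)$-net in this norm with at most $(1+144n^2/\eta)^n$ points. Let $V$ be the union of these nets. It has the required size, and each $v\in\Lambda$ has some $v'\in V$ with $\|v-v'\|_v\le\eta$.

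*Step 4: rounding.* Let $T$ be the vertex set of $P$ if $P$ is a polytope, and its boundary otherwise. Each $v\in T$ maximizes some unit direction over $P$, so $T\subseteq\Lambda$. Let $P'$ be the convex hull of $\{v':v\in T\}$. By (9),

$$(1-\eta)a_v(u)\le a_{v'}(u)\le(1+\eta)a_v(u).$$

Minimizing over $v\in T$ gives $|h_P-h_{P'}|\le\eta(h_W-h_P+\delta)\le2\eta\delta$ on unit vectors. □

*Proof of Theorem 1* Let $\mathcal W_\delta$ be a smallest family of compact convex subsets of $B$ such that every compact convex $P\subseteq B$ satisfies $P\subseteq W\subseteq P+\delta B$ for some member $W$. We may take $\mathcal W_2=\{B\}$.

Apply Lemma 1 with $\eta=1/8$. The set $(P'+\frac\delta4B)\cap B$ contains $P$ and lies in $P+\frac\delta2B$. Counting subsets of $V$ gives

$$\log|\mathcal W_{\delta/2}|\le\log|\mathcal W_\delta|+(Cn^3)^n\delta^{-d/2}.$$

Sum over dyadic $\delta$, and note that $(Cn^3)^{2n/d}\le Cd^6$. For $C_0$ large enough, we obtain $\log|\mathcal W_\delta|\le(A/\delta)^{d/2}$ for all $\delta\le1$. This proves the first bound.

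For the second, suppose first that $\delta_K\le1$. Take $\delta=\delta_K$ and $\eta=\epsilon/(2\delta)$. Then $\log|\mathcal W_\delta|\le K$ and $\delta^{-d/2}\le K$. For each $W\in\mathcal W_\delta$, Lemma 1 gives at most $M=K(Cn^3/\eta)^n$ points. These have at most $(eM/K)^K$ subsets of size at most $K$. Hence

$$\log\mathcal N(\epsilon,\mathcal V_K)\le2K+nK\log(Cn^3/\eta)\le CdK\log(2d\,\delta_K/\epsilon).$$

If $\delta_K>1$, round each vertex to an $\epsilon$-net of $B$. This gives the bound $nK\log(3/\epsilon)$, which suffices. □

### 7.2 Proof of Theorem 2

*Proof* By scaling, take $\sigma=1$. Subtracting constants, restrict $\mathcal H_K$ to functions with $h(0)=0$. Let $\varepsilon_i$ be independent random signs.

*Step 1: points in a ball.* Define

$$\mathcal R(m)=\sup_{\|y_1\|,\dots,\|y_m\|\le1}\mathbb E\sup_{h\in\mathcal H_K}\Big|\sum_{i=1}^m\varepsilon_ih(y_i)\Big|.$$

At the points $y_i$, each $h$ agrees with the maximum of at most $k'=\min\{K,m\}$ of its supporting affine functions. Their slopes have norm at most $1$ and their intercepts lie in $[-2,2]$. Hence $h(y_i)=\sqrt{10}\,h_P((y_i,1)/\sqrt2)$ for some $P\in\mathcal V_{k'}$. Dudley's entropy bound [19, Corollary 2.2.8] gives

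$$\mathcal R(m)\le C\sqrt m\int_0^1\sqrt{\log\mathcal N(\epsilon,\mathcal V_{k'})}\,d\epsilon.$$

Split the integral at $\delta=\delta_{k'}$ and use Theorem 1. The part below $\delta$ is at most

$$C\delta\sqrt{dk'\log2d}\le Cd^7(k')^{1/2-2/d}.$$

If $\delta<1$, the remaining part is at most $\int_\delta^1(A/\epsilon)^{d/4}d\epsilon$. This is at most $4\delta\sqrt{k'}$ for $d\ge5$, at most $C\log2k'$ for $d=4$, and at most $C$ for $d\le3$.

Put $k=\min\{K,N\}$. It follows that, for $m\le N$ and $\tau\in[0,1/2]$,

$$\mathcal R(m)\le C_\tau d^7\,m^{1-\tau}k^{(\tau-2/d)_+},\tag{11}$$

except that a factor $\log_22N$ is needed when $(d,\tau)=(4,1/2)$. To check this for $d\ge5$, use $(k')^{1/2-2/d}\le m^{1/2-\tau}k^{(\tau-2/d)_+}$.

*Step 2: shells.* Let $N_0$ count the observations with $\|\xi\|\le1$. For $j\ge1$, let $N_j$ count those with $2^{j-1}<\|\xi\|\le2^j$. By Markov's inequality, $\mathbb EN_j\le2^qn_j$, where $n_j=N2^{-qj}$.

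The class $\mathcal H_K$ is invariant under $h\mapsto2^{-j}h(2^j\,\cdot)$. Symmetrization therefore gives

$$\mathbb E\Delta_K(F,\hat F_N)\le\sum_{j\ge0}T_j,\qquad T_j=2^{j+1}N^{-1}\mathbb E\mathcal R(N_j).$$

By (11), Jensen's inequality and $2^j=(N/n_j)^{1/q}$,

$$T_j\le C_{q,\tau}d^7N^{-(1-1/q)}\,n_j^{1-1/q-\tau}\,k^{(\tau-2/d)_+},\tag{12}$$

with the same exception. We may choose $\tau$ separately for each $j$.

If $q>2$, take $\tau=1/2$. Then $T_j\le C_qd^7r_{N,K}2^{j(1-q/2)}$, times $\log_22N$ if $d=4$. This is summable.

If $q<2$ and $(d,q)$ is regular, fix $\epsilon>0$ smaller than $\theta$, $1/2-\theta$, and the distance from $\theta$ to $\{2/d':d'\in\mathbb N\}\setminus\{\theta\}$. This choice depends only on $q$. Set $k_0=k$ if $\theta>2/d$ and $k_0=1$ otherwise. Taking $\tau=\theta\pm\epsilon$ in (12) gives

$$T_j\le C_qd^7r_{N,K}\min\{n_j/k_0,\;k_0/n_j\}^{\epsilon}.$$

The last factors have a sum bounded in terms of $q$, because $n_j$ is geometric.

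In the remaining cases $q\le2$. Take $\tau=\theta$ for the at most $\log_22N$ shells with $n_j\ge1$. Each contributes at most $C_qd^7r_{N,K}\log_22N$. Take $\tau=0$ for the other shells, whose total is at most $C_qd^7N^{-\theta}$. This proves the expectation bound.

*Step 3: significance.* Let $Z=\Delta_K(F,\hat F_N)$ and $p=\min\{q,2\}=1/(1-\theta)$. Replacing $\xi^i$ by $\xi'$ changes $Z$ by at most $\|\xi^i-\xi'\|/N$. The Doob martingale differences $D_i$ of $Z$ thus have $L^p$ norm at most $2/N$. The von Bahr–Esseen inequality [20], valid for $1\le p\le2$, gives

$$\mathbb E|Z-\mathbb EZ|^p\le2\sum_i\mathbb E|D_i|^p\le2(2N^{-\theta})^p.$$

By Markov's inequality, $\mathbb P(Z>\mathbb EZ+4\alpha^{\theta-1}N^{-\theta})\le\alpha$. This proves the claim for (4). For (5), use $\sum_j\alpha_j\le\alpha$. □

### 7.3 Proof of Theorem 3

*Proof of (a)* If $F\in\mathcal F^\alpha_{N,K}$, the triangle inequality bounds the $\mathcal H_K$-radius by $2Q_{N,K}(\alpha)$. Theorem 2 and Proposition 1 then give the claim for the $K$-piece test. They also give it for the adaptive test when $\theta\le2/d$, since $r_{N,K}$ then does not depend on $K$.

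Suppose $\theta>2/d$ and $F\in\mathcal F^\alpha_{N,*}$. Given $K$, take the least $j$ with $K_j\ge K$. The $\mathcal H_K$-radius is at most $2Q_{N,K_j}(\alpha_j)$, and

$$2^{j-1}\le\min\{K_j,N\}\le2\min\{K,N\}.$$

For fixed $q$, the positive values of $\theta-2/d$ are bounded away from zero. Hence $j(j+1)N^{-\theta}$ is at most a constant, depending only on $q$, times $r_{N,K_j}$. Since $r_{N,K_j}\le\sqrt2\,r_{N,K}$, the claim follows.

*Construction for (b) and (c)* We build $m\le N$, a number $g>0$, and distinct nonzero points $\pm y_1,\dots,\pm y_m$ in the unit ball. For any $R>0$, we build a $K$-piece cost on $X=[-1,1]^m$ with

$$c(x;0)=0,\qquad c(x;\pm Ry_k)=R(\beta_k\pm gx_k),\tag{13}$$

where $\beta_k$ does not depend on $x$.

If $\theta\le2/d$ or $\min\{K,N\}\le2$, take $m=g=1$, $y_1=e_1$ and $c(x;\xi)=x\xi_1$.

Otherwise, take

$$m=\lfloor(\min\{K,N\}-1)/2\rfloor\ge\min\{K,N\}/4,\qquad\zeta=(2m)^{-1/d},\qquad g=\zeta^2/4.$$

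Fewer than $2m$ balls of radius $\zeta$ cannot cover the unit ball. So we can choose the $y_k$ greedily, with the points $0,\pm y_1,\dots,\pm y_m$ at mutual distances at least $\zeta$. Define

$$c(x;\xi)=\max\Big\{0,\ \max_{k,\pm}\big(\pm y_k^T\xi-R\|y_k\|^2/2\pm Rgx_k\big)\Big\},$$

with equal signs within each piece. This has $2m+1\le K$ pieces, one for each of the points. At $\xi=Ry$, the piece belonging to $y'$ equals $R(\|y\|^2-\|y-y'\|^2)/2$ up to a term of size at most $Rg$. Since $\zeta^2/2=2g$, each point's own piece is maximal there. This gives (13).

For $s\in\{\pm1\}^m$, let $F_s$ put mass $p(1\pm\tau s_k)/(2m)$ at $\pm Ry_k$ and mass $1-p$ at $0$. Take $R=\sigma p^{-1/q}$, so that $F_s\in\mathcal M_q(\sigma)$, and

$$(p,\tau)=\begin{cases}\big(1,\ \tfrac1{16}\sqrt{m/N}\big)&q\ge2,\\ \big(m/N,\ \tfrac1{16}\big)&q<2.\end{cases}$$

By (13), for a constant $\beta$ independent of $s$ and $x$,

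$$\mathbb E_{F_s}[c(x;\xi)]=\beta+\Gamma\,\frac{s^Tx}m,\qquad\Gamma=pRg\tau=\frac{\sigma g}{16}\Big(\frac mN\Big)^\theta\ge\frac{\sigma r_{N,K}}{512}.\tag{14}$$

If $s$ and $s'$ differ in one coordinate, the Kullback–Leibler divergence between the laws of the samples is

$$\frac{Np\tau}m\log\frac{1+\tau}{1-\tau}\le\frac{4Np\tau^2}m=\frac1{64}.$$

By Pinsker's inequality, their total variation distance is less than $0.09$.

Now draw $s$ uniformly and sample from $F_s$. Any randomized rule $\hat x\in[-1,1]^m$ then has $\mathbb E[s_k\hat x_k]\ge-0.09$ for each $k$. So $Y=1+s^T\hat x/m$ lies in $[0,2]$ and has mean at least $0.91$. Therefore

$$\mathbb P(Y>1/8)\ge\frac{0.91-1/8}{2-1/8}>\frac25.\tag{15}$$

*Proof of (c)* By (14), the suboptimality of $\hat x$ is $\Gamma Y$. Some fixed $s$ does at least as badly as the average in (15).

*Proof of (b)* Draw $s'$ from the posterior law of $s$ given the data, conditionally independently of $s$. The pair consisting of $s'$ and the data has the same law as the pair consisting of $s$ and the data. Hence $\mathbb P(F_{s'}\in\mathcal F_N)\ge1-\alpha$.

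Put $h_s=c(-s;\cdot)$ and apply (15) to the rule $\hat x=-s'$. By (14),

$$\mathbb E_{F_{s'}}[h_s]-\mathbb E_{F_s}[h_s]=\Gamma(1-s^Ts'/m)=\Gamma Y.$$

Thus, with probability at least $2/5-\alpha$,

$$\sup_{F_0\in\mathcal F_N}\mathbb E_{F_0}[h_s]>\mathbb E_{F_s}[h_s]+\Gamma/8.$$

Fix an $s$ for which this probability bound holds conditionally, and use problem (6) with $F=F_s$, $h=h_s$ and $t=\Gamma/16$. On the displayed event, all three errors are at least $\Gamma/16>10^{-4}\sigma r_{N,K}$. □

### 7.4 Proof of Theorem 4

*Proof* Each region contains $\hat F_N$ and lies in $\{G:\Delta_2(G,\hat F_N)\le\epsilon_N\}$ for a deterministic $\epsilon_N\to0$. Work on the almost sure event that $\hat F_N\to F$ weakly, and let $G_N\in\mathcal F_N$ eventually.

For unit $u$, $b\in\mathbb R$ and $t>0$, consider the bounded continuous ramp

$$f(\xi)=\big[(u^T\xi-b)_+-(u^T\xi-b-t)_+\big]/t.$$

It satisfies $|\mathbb E_{G_N}[f]-\mathbb E_{\hat F_N}[f]|\le2\epsilon_N/t$, so $\mathbb E_{G_N}[f]\to\mathbb E_F[f]$. Ramps sandwich the indicators of half-lines, so the law of each projection $u^T\xi$ converges. The Cramér–Wold theorem gives $G_N\to F$ weakly, which is uniform consistency.

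Now suppose $F$ has finite mean. Since $|\xi_i|\in\mathcal H_2$, the strong law gives $\mathbb E_{G_N}\|\xi\|_1\to\mathbb E_F\|\xi\|_1$, on an almost sure event independent of the choice of $G_N$. Hence $\|\xi\|$ is uniformly integrable under $(G_N)$.

If $x_N\to x$, joint continuity and linear growth now give $\mathbb E_{G_N}[c(x_N;\xi)]\to\mathbb E_F[c(x;\xi)]$, and likewise along subsequences. Compactness of $X$ and continuity of $\mathbb E_F[c(\cdot;\xi)]$ imply $e_{\rm obj}\to0$. Finally, $e_{\rm val}\le e_{\rm obj}$ and $e_{\rm dec}\le2e_{\rm obj}$, and the claim about limit points follows by continuity. □

### 7.5 Proof of Theorem 5

**Lemma 2** *If $\Xi$ is unbounded, every $G$ on $\Xi$ with finite mean and $L_N(G)\le Q_N$ is a limit of members of $\mathcal F_N^{\rm LCX}$ in the $1$-Wasserstein distance.*

*Proof* For $0<t<1$ and $y\in\Xi$ of large norm, put $\epsilon=\|y\|^{-3/2}$ and

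$$G'=(1-t-\epsilon)G+t\hat F_N+\epsilon\delta_y.$$

The statistic $L_N$ is convex, $L_N(\hat F_N)=0$, and $L_N(\delta_y)\le1+\|y\|$. Hence

$$L_N(G')\le(1-t)Q_N+\epsilon(1+\|y\|),\qquad\mathbb E_{G'}\|\xi\|^2\ge\|y\|^{1/2}.$$

So $G'$ passes the test once $\|y\|$ is large enough. Let $\|y\|\to\infty$ and then $t\to0$. □

*Proof of (a)* The sample mean $\hat\mu_N$ lies in $\Xi$, and Jensen's inequality gives $L_N(\delta_{\hat\mu_N})\le0$. By Lemma 2, for every sample some member of $\mathcal F_N^{\rm LCX}$ is within $1/N$ of a point mass. Such a sequence is never rejected, and it can converge weakly only to a point mass.

*Proof of (b)* Suppose (7) holds. The region contains $\hat F_N$, so the lower limit of the supremum is at least $\mathbb E_F[h]$. For each hinge $f=(a^T\xi-b)_+$, every member $F_0$ satisfies

$$\mathbb E_{F_0}[f]\le\mathbb E_{\hat F_N}[f]+(\|a\|_1+|b|)Q_N.$$

Absolute values are sums of two hinges. For the linear part, use $a^T\xi\le(a^T\xi-t)_++t$, and let $N\to\infty$ and then $t\to-\infty$ through the integers. This gives the matching upper limit.

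For the converse, let $H_1,\dots,H_m$ be the hyperplanes on which two nonparallel pieces of $h$ agree. Then $h$ is affine on each cell of their arrangement. Choose an open ball $U$, centered at $0$ with radius $R$, that meets every cell. Let $D$ be the closed concentric ball of radius $t=2\sqrt d\,R$. Let $\mathcal Z\subset C(D)$ be the convex cone of functions of the form (7).

*We claim that if $h\in\overline{\mathcal Z}$, then $h$ has the form (7) on $\mathbb R^d$.* Let $f_l\in\mathcal Z$ converge uniformly to $h$ on $D$. Terms whose hyperplanes miss $U$ are affine there. So on $U$,

$$f_l=\ell_l+\int|u^T\xi-b|\,d\mu_l(u,b),$$

with $\ell_l$ affine and $\mu_l$ a nonnegative measure on the compact set $S^{d-1}\times[-R,R]$.

Consider the functional $\Phi(f)=\sum_i[f(te_i)+f(-te_i)-2f(0)]$. It is nonnegative on convex functions, and $\Phi(|u^T\xi-b|)\ge2R$ for unit $u$ and $|b|\le R$. Since $\Phi(f_l)\to\Phi(h)$, the masses of the $\mu_l$ are bounded. Passing to a weakly convergent subsequence gives $h=\ell+\int|u^T\xi-b|\,d\mu$ on $U$, with $\ell$ affine.

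Suppose $(u,b)$ is in the support of $\mu$, with $|b|<R$, and its hyperplane is not among the $H_i$. That hyperplane contains a point $y\in U$ outside every $H_i$. Small second differences of $h$ at $y$ in direction $u$ vanish. Those of the integrand are nonnegative everywhere and positive near $(u,b)$, which is a contradiction.

Thus (7) holds on $U$ using only the hyperplanes $H_i$. Both sides are affine on each cell, and $U$ meets each cell in an open set. So (7) holds everywhere, proving the claim.

Now let $h$ have no representation (7), so that $h\notin\overline{\mathcal Z}$. By the Hahn–Banach theorem, some signed measure $\nu$ on $D$ is nonnegative on $\mathcal Z$ and negative on $h$. It annihilates constants, so after scaling $\nu=F-G$ for probability distributions $F$ and $G$. Hinges belong to $\mathcal Z$, so $L_N(G)\le L_N(F)$ for every sample. Also $\epsilon:=\mathbb E_G[h]-\mathbb E_F[h]>0$. Whenever $F$ passes the test, Lemma 2 applies to $G$. Since $h$ is Lipschitz, the supremum is then at least $\mathbb E_G[h]=\mathbb E_F[h]+\epsilon$. □

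### 7.6 Proof of Proposition 2

*Proof* Fix $x$. Write $Q=Q_{N,K}(\alpha)$ and $L=\max_k\|a_k(x)\|$. The case $L=0$ is trivial. Otherwise $c(x;\cdot)/L\in\mathcal H_K$, which gives "$\le$" in (8).

Let $a^T\xi+b$ be a piece with $\|a\|=L$. Obtain $G$ from $\hat F_N$ by moving mass $\epsilon/N$ from $\xi^1$ to $\xi^1+NQa/(\epsilon L)$. This changes the expectation of any $1$-Lipschitz function by at most $Q$, so $G\in\mathcal F^\alpha_{N,K}$. The expected cost increases by at least

$$QL+\frac\epsilon N\big(a^T\xi^1+b-c(x;\xi^1)\big).$$

Let $\epsilon\to0$. □
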